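\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\RHom}{{\bf R}Hom}
\newcommand{\tensor}{\otimes^{\bf L}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
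\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\begin{document}
\baselineskip=15pt
\title{Test modules along local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13D07; Secondary 13D05, 13D09, 13H10}
\thanks{{\em Key words and phrases.} test module, Gorenstein ring, local homomorphism, ascent, Verdier quotient}
\begin{abstract}
Celikbas, Dao and Takahashi proved that a complete local ring with a test module of finite G-dimension is Gorenstein.
We extend their theorem to local homomorphisms $R\to S$: if $\Ext_R^{\gg0}(M,S)=0$ for a test module $M$, then $R$ is Gorenstein, provided that the extension of residue fields is algebraic or the residue field of $R$ has infinite transcendence degree over its prime field.
For every other field extension we construct a counterexample.
The same condition characterizes the extensions along which test modules ascend. This settles a question of Celikbas and Sather-Wagstaff, in the negative.
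\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are commutative and Noetherian, apart from DG algebras and algebras of operators.
We write $(R,\m,k)\to(S,\n,l)$ for a homomorphism of local rings that is local.
An $R$-module or an $S$-module is understood to be finitely generated over the ring named, so an $S$-module need not be finitely generated over $R$.
We are concerned with the following notion from \cite{CDT}.

\begin{dfn}
We say that an $R$-module $M$ is a {\em test module} when, for $R$-modules $N$, the vanishing $\Tor^R_{\gg0}(M,N)=0$ forces $\pd_RN<\infty$.
\end{dfn}

Auslander and Bridger \cite{AB} showed that $R$ is Gorenstein once $k$ has finite G-dimension.
The main theorem of Celikbas, Dao and Takahashi \cite[1.3]{CDT} replaces $k$ by any test module $M$, over a quotient $R$ of a Gorenstein local ring.
Their proof uses only that $\Ext_R^{\gg0}(M,R)=0$.
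Celikbas and Sather-Wagstaff \cite{CS} removed the hypothesis on $R$, and they also treated modules that test only for finite G-dimension.
Their method is to pass to the completion, and it led them to the following problem.

\begin{ques}[{\cite[3.7]{CS}}]\label{qCS}
Suppose that $R\to S$ is flat and $S/\m S$ is regular. If $M$ is a test $R$-module, is $S\otimes_RM$ a test $S$-module?
\end{ques}

The answer is affirmative if $l$ is algebraic over $k$, by Sather-Wagstaff \cite[4.8]{SW}.
Tavanfar \cite{Ta} proved that it is affirmative if $k$ is uncountable, or if $M$ has finite complete intersection dimension.
The case of a transcendental extension of a countable field was left open.

We will determine the field extensions over which these results hold for arbitrary local homomorphisms.
They are the extensions $k\subseteq l$ with the following property:
\begin{equation}\tag{$*$}\label{star}
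\parbox{0.8\textwidth}{$l$ is algebraic over $k$, or $k$ has infinite transcendence degree over its prime field.}
\end{equation}

\begin{thm}\label{A}
Let $R\to S$ be a local homomorphism whose residue field extension satisfies \eqref{star}.
Let $M$ be a test $R$-module and $N$ a nonzero $S$-module.
\begin{enumerate}[\rm(1)]
\item If $\Tor^R_{\gg0}(M,N)=0$, then $\fd_RN<\infty$.
\item If $\Ext_R^{\gg0}(M,N)=0$, then $\id_RN<\infty$ and $R$ is Cohen--Macaulay.
\item If $\Ext_R^{\gg0}(M,S)=0$, then $R$ is Gorenstein.
\end{enumerate}
\end{thm}

\noindent
For $S=R$, assertion (3) gives the theorem of Celikbas, Dao and Takahashi over any local ring.
When $l/k$ is algebraic or $k$ is uncountable, Theorem \ref{A} can be derived from \cite{SW,Ta}; the gain is the class of countable fields of infinite transcendence degree.
Our principal result says that no further gain is possible.

\begin{thm}\label{B}
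Let $k\subseteq l$ be any field extension that does not satisfy \eqref{star}, for instance $\mathbb Q\subseteq\mathbb Q(t)$ or $\overline{\mathbb F}_p\subseteq\overline{\mathbb F}_p(t)$.
\begin{enumerate}[\rm(1)]
\item
There exist a local homomorphism $R\to S$ inducing $k\subseteq l$ and a test $R$-module $M$ such that
$$
\Ext_R^{\gg0}(M,S)=0=\Tor^R_{\gg0}(M,S),\qquad \id_RS=\infty=\fd_RS,
$$
and $R$ is not Cohen--Macaulay.
One can take $R$ to be one-dimensional and essentially of finite type over $k$, and $S$ to be Artinian Gorenstein.
\item
There exist a finite-dimensional local $k$-algebra $(R,\m,k)$ with $\m^3=0$ and a test $R$-module $M$ such that $l\otimes_kM$ is not a test module over $l\otimes_kR$.
\end{enumerate}
\end{thm}

\noindent
Thus Question \ref{qCS} has a negative answer. Together with Corollary \ref{ascent}, the two theorems give a complete classification.

\begin{cor}\label{C}
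For a field extension $k\subseteq l$, each of the following is equivalent to \eqref{star}.
Here $R\to S$ ranges over the local homomorphisms inducing $k\subseteq l$, $M$ over the test $R$-modules, and $N$ over the $S$-modules.
\begin{enumerate}[\rm(i)]
\item $\Ext_R^{\gg0}(M,S)=0$ implies that $R$ is Gorenstein.
\item $\Ext_R^{\gg0}(M,S)=0$ implies that $R$ is Cohen--Macaulay.
\item $\Ext_R^{\gg0}(M,N)=0$ implies $\id_RN<\infty$.
\item $\Tor^R_{\gg0}(M,N)=0$ implies $\fd_RN<\infty$.
\item $S\otimes_RM$ is a test $S$-module whenever $R\to S$ is flat with regular closed fiber.
\end{enumerate}
\end{cor}

The difficulty in Theorem \ref{B} is to control all $R$-modules at once.
We arrange that any module $N$ with $\Tor^R_{\gg0}(M,N)=0$ gives rise to an operator $\theta$ on $\Ext_R^m(N,k)$, for $m\gg0$, such that $f(\theta)$ is injective for every nonzero polynomial $f$ over a fixed subring of $k$, over which $k$ is algebraic.
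This is absurd on a nonzero finite-dimensional $k$-vector space, but it does happen over $l$.

Section 2 treats the vanishing of Tor, and contains Theorem \ref{A}(1).
Section 3 contains the rest of Theorem \ref{A} and an application to Cohen--Macaulay dimension, where one question remains open.
In Section 4 we produce test modules from Verdier quotients, and in Section 5 we use them to prove Theorem \ref{B}.

\section{Basic properties of test modules along local homomorphisms}

The goal of this section is to replace a complex over $S$ by a complex over $R$ without affecting the vanishing of Tor against finitely many given modules.
We write $\Db(R)$ for the derived category of complexes with finitely generated total homology.
The following standard facts will be used.

\begin{rmk}\label{facts}
(1) Let $X\in\Db(R)$. The cokernel $Z$ of a sufficiently high differential in a degreewise finite free resolution of $X$ satisfies $\Tor_i^R(Z,-)\cong\Tor^R_{i+c}(X,-)$ on modules, for some $c$ and all $i>0$.
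Hence, if $M$ is a test module and $\Tor^R_{\gg0}(M,X)=0$, then $\Tor^R_{\gg0}(k,X)=0$.\\
(2) Let $Y$ be a complex over a local ring with each $\Ho_i(Y)$ finitely generated, and $K$ the Koszul complex on a sequence in the maximal ideal.
By Nakayama's lemma, $\Ho_i(Y)\ne0$ implies $\Ho_i(K\otimes Y)\neq0$.
So $\Ho(Y)$ is bounded if and only if $\Ho(K\otimes Y)$ is.\\
(3) For an $S$-module $N$, one has $\fd_RN<\infty$ if and only if $\Tor^R_{\gg0}(k,N)=0$, and $\id_RN<\infty$ if and only if $\Ext_R^{\gg0}(k,N)=0$ \cite[5.5]{AF}.\\
(4) A local homomorphism to a complete local ring has a {\em Cohen factorization}: it is a flat local homomorphism with regular closed fiber and complete target, followed by a surjection \cite[1.1]{AFH}.
\end{rmk}

The passage to finite-dimensional DG algebras in the next proof is a technique of Avramov; it was applied to test modules in \cite{SW}.
See \cite[\S\S1--2]{Av} for DG resolutions.

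\begin{prop}\label{transfer}
Let $R\to S$ be a local homomorphism satisfying \eqref{star}, let $M_1,\dots,M_q$ be $R$-modules, and let $N\in\Db(S)$.
Then there is $X\in\Db(R)$ such that, for each $i$,
$$
\Tor^R_{\gg0}(M_i,N)=0\iff\Tor^R_{\gg0}(M_i,X)=0.
$$
\end{prop}

\begin{proof}
After a shift, we may assume $\Ho_{<0}(N)=0$.
Choose a surjection $Q\to\widehat R$ from a complete regular local ring and a Cohen factorization $Q\to Q'\to\widehat S$.
Then $Q'$ is regular with residue field $l$.
Let $F\to\widehat R$ be a DG algebra resolution over $Q$.
Then $\widehat N$ is a DG module over $F'=Q'\otimes_QF$.
Take semifree resolutions $G_i\to\widehat{M_i}$ over $F$ and $G\to\widehat N$ over $F'$.
We choose $F$, $G_i$ and $G$ nonnegatively graded and degreewise finite free over $Q$, $Q$ and $Q'$, respectively.
Put
$$
\Lambda=k\otimes_QF,\qquad\overline G_i=k\otimes_QG_i,\qquad\overline G=l\otimes_{Q'}G.
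$$
The complex $G_i\otimes_FG$ consists of finite free $Q'$-modules, and its homology is $\Tor^R(M_i,N)\otimes_S\widehat S$.
Moreover $l\otimes_{Q'}(G_i\otimes_FG)\cong\overline G_i\otimes_\Lambda\overline G$.
Since $l$ is resolved over $Q'$ by a Koszul complex, Remark \ref{facts}(2) gives
\begin{equation}\label{eq1}
\Tor^R_{\gg0}(M_i,N)=0\iff\Ho_{\gg0}(\overline G_i\otimes_\Lambda\overline G)=0.
\end{equation}

As $Q$ and $Q'$ are regular, the homology of $\Lambda$, $\overline G_i$ and $\overline G$ vanishes above some degree $c$.
Factor out of each the elements of degree greater than $c$ and the boundaries of degree $c$.
We obtain quasi-isomorphic quotients $\Lambda'$, $E_i$ and $E$.
Here $\Lambda'$ is a finite-dimensional DG $k$-algebra, $E_i$ is a DG $\Lambda'$-module of finite dimension over $k$, and $E$ is a DG $(l\otimes_k\Lambda')$-module of finite dimension over $l$.
We have $\overline G_i\otimes_\Lambda\overline G\simeq E_i\tensor_{\Lambda'}E$.

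These objects have finitely many structure constants.
Thus there are finitely generated fields $k_0\subseteq k$ and $l_0\subseteq l$ with $k_0\subseteq l_0$ such that
$$
\Lambda'=k\otimes_{k_0}\Lambda^\circ,\qquad E_i=k\otimes_{k_0}E_i^\circ,\qquad E=l\otimes_{l_0}E^\circ,
$$
for a DG $k_0$-algebra $\Lambda^\circ$, DG $\Lambda^\circ$-modules $E_i^\circ$, and a DG $(l_0\otimes_{k_0}\Lambda^\circ)$-module $E^\circ$.

There is a $k_0$-embedding of $l_0$ in a finite extension $k'$ of $k$.
Indeed, if $l/k$ is algebraic, take $k'=kl_0$.
Otherwise $k$ has infinite transcendence degree over $k_0$.
Then send a transcendence basis of $l_0/k_0$ to elements of $k$ algebraically independent over $k_0$, and extend to an embedding of $l_0$ in an algebraic closure of $k$. Its image generates a finite extension of $k$.

Put $Y=k'\otimes_{l_0}E^\circ$, a DG $\Lambda'$-module of finite dimension over $k$.
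With $V_i=\Ho(E_i^\circ\tensor_{\Lambda^\circ}E^\circ)$, we have
\begin{equation}\label{eq2}
\Ho(E_i\tensor_{\Lambda'}E)\cong l\otimes_{l_0}V_i,\qquad
\Ho(E_i\tensor_{\Lambda'}Y)\cong k'\otimes_{l_0}V_i.
\end{equation}
View $Y$ as a DG $F$-module, and set $X=\widehat R\tensor_FY$.
Then $\Ho(X)\cong\Ho(Y)$ has finite length, so $X\in\Db(R)$.
Finally,
$$
M_i\tensor_RX\simeq G_i\otimes_FY\cong\overline G_i\otimes_\Lambda Y\simeq E_i\tensor_{\Lambda'}Y.
$$
The assertion follows from \eqref{eq1} and \eqref{eq2}.
\end{proof}

In view of Remark \ref{facts}(3), the next result contains Theorem \ref{A}(1).

\begin{thm}\label{tor}
Let $R\to S$ be a local homomorphism satisfying \eqref{star}, $M$ a test $R$-module and $N\in\Db(S)$.
If $\Tor^R_{\gg0}(M,N)=0$, then $\Tor^R_{\gg0}(k,N)=0$.
\end{thm}

\begin{proof}
Apply Proposition \ref{transfer} to $M_1=M$ and $M_2=k$, and use Remark \ref{facts}(1).
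\end{proof}

\begin{cor}\label{ascent}
Question \ref{qCS} has an affirmative answer when \eqref{star} holds.
\end{cor}

\begin{proof}
Let $N$ be an $S$-module with $\Tor^S_{\gg0}(S\otimes_RM,N)=0$.
By flatness and Theorem \ref{tor}, we get $\Tor^S_{\gg0}(S/\m S,N)=0$.
The field $l$ has a finite free resolution over $S/\m S$, so $\Tor^S_{\gg0}(l,N)=0$.
\end{proof}

\section{Homological dimensions along local homomorphisms}

We now turn from Tor to Ext, and draw conclusions about the ring $R$.
The duality argument below is adapted from \cite[\S4]{CS}.

\begin{proof}[Proof of Theorem {\rm\ref{A}(2)} and {\rm(3)}]
Let $K$ be the Koszul complex on a generating set of $\n$, and $E$ the injective hull of $l$ over $S$.
The complex $N'=\Hom_S(K\otimes_SN,E)$ has homology of finite length.
For each $R$-module $Z$ there is an isomorphism
$$
Z\tensor_RN'\simeq\Hom_S(K\otimes_S\RHom_R(Z,N),E).
$$
By Remark \ref{facts}(2), we have $\Tor^R_{\gg0}(Z,N')=0$ if and only if $\Ext_R^{\gg0}(Z,N)=0$.
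Using this for $Z=M$ and $Z=k$, we see from Theorem \ref{tor} that $\Ext_R^{\gg0}(k,N)=0$.
Hence $\id_RN<\infty$.

Take a Cohen factorization $R\to R'\to\widehat S$.
The modules
$$
\Ext^i_{R'}(R'/\m R',\widehat N)\cong\Ext_R^i(k,N)\otimes_S\widehat S
$$
vanish for $i\gg0$.
As $R'/\m R'$ is regular, it follows that $\Ext_{R'}^{\gg0}(l,\widehat N)=0$.
So $\widehat N$ is a nonzero finitely generated $R'$-module of finite injective dimension.
Such a module exists only if $R'$ is Cohen--Macaulay \cite[9.6.2 and 9.6.4]{BH}.
If $N=S$, then this module is cyclic, which forces $R'$ to be Gorenstein \cite[II.5.5]{PS}.
Both properties descend along the flat local homomorphism $R\to R'$.
\end{proof}

Following Gerko \cite{Ge}, an $R$-module $M$ has {\em finite Cohen--Macaulay dimension} if there are a flat local homomorphism $R\to S$ and a surjection of local rings $Q\to S$ with $\Gdim_QS=\grade_QS$ and $\Gdim_Q(S\otimes_RM)<\infty$.
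The definition places no restriction on the residue field of $S$.

\begin{cor}\label{cmdim}
Assume that $k$ has infinite transcendence degree over its prime field.
If some test $R$-module has finite Cohen--Macaulay dimension, then $R$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
With notation as above, put $g=\grade_QS$ and $C=\Ext_Q^g(S,Q)$.
Then $C\ne0$ and $\RHom_Q(S,Q)\simeq C[-g]$.
Therefore $\Ext_R^i(M,C)\cong\Ext_Q^{i+g}(S\otimes_RM,Q)=0$ for $i\gg0$, and Theorem \ref{A}(2) applies.
\end{proof}

\begin{ques}
Does Corollary \ref{cmdim} hold for every residue field?
\end{ques}

\noindent
We have not been able to decide this.
Theorem \ref{B}(1) shows that a proof would have to use more about $C$ than the vanishing of $\Ext_R^{\gg0}(M,C)$.
It does not answer the question, since the homomorphism constructed there is not flat.

\begin{rmk}
For $S=R$, Theorem \ref{A}(2) yields the inclusion $\mathsf T(R)\subseteq\mathsf{EI}(R)$ of \cite[3.2]{CDT} for all local rings.
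The opposite inclusion stated there can fail if $R$ is not Cohen--Macaulay.
Let $A$ be a complete local ring with residue field $k$ that is not Cohen--Macaulay, and put $R=A[x]/(x^2)$ and $M=R\otimes_Ak$.
If $\Ext_R^{\gg0}(M,N)=0$ for an $R$-module $N$, then $\id_AN<\infty$, so $N=0$.
Thus $M\in\mathsf{EI}(R)$.
But $\Tor^R_{>0}(M,R/xR)=0$ and $\pd_R(R/xR)=\infty$, so $M$ is not a test module.
\end{rmk}

\section{A categorical construction of test modules}

In this section $k$ is a field of finite transcendence degree over its prime field.
Fix a transcendence basis $u_1,\dots,u_d$, and let $O$ be the subring of $k$ that it generates.
Then $k$ is algebraic over the fraction field of $O$.
Let $v$ be an indeterminate.

We first enumerate the nonzero polynomials over $O$ by products of finitely many matrices.

\begin{lem}\label{poly}
There are a finite set $\Sigma$, square matrices $\mu_x$ $(x\in\Sigma)$ of a common size $e$ over $k[v]$, a row $\lambda$ and a column $\gamma$ over $k$, such that the polynomials
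$$
f_{x_1\cdots x_n}=1+\lambda\mu_{x_n}\cdots\mu_{x_1}\gamma\qquad(n\ge0,\ x_i\in\Sigma)
$$
are precisely the nonzero elements of $O[v]$.
\end{lem}

\begin{proof}
Put $u_{d+1}=v$. Let $O_0$ be the image of $\mathbb Z$ in $k$, and $O_j=O_0[u_1,\dots,u_j]$.
Consider the columns $(1,y_0,\dots,y_{d+1})^{\mathsf t}$ with $0\ne y_j\in O_j$ for all $j$.
Let $\Sigma$ be the following set of operations, each changing a single entry.
For $1\le j\le d+1$, replace $y_j$ by one of
$$
y_{j-1},\qquad u_jy_j,\qquad u_jy_j+y_{j-1}.
$$
In characteristic $p>0$, replace $y_0$ by a prescribed element of $\mathbb F_p^\times$.
In characteristic zero, replace $y_0$ by one of $1$, $-y_0$, $2y_0$, $2y_0+1$.

Since the first entry is $1$, each operation $x$ is multiplication by a matrix $\mu_x$.
Each preserves our set of columns, because $u_j$ is transcendental over $O_{j-1}$.
Starting from any such column, we can put any nonzero element of $O_j$ in the position $y_j$ by operations on $y_0,\dots,y_j$ only.
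This is clear for $j=0$, and follows inductively from Horner's rule for $j>0$.
Take $\gamma=(1,\dots,1)^{\mathsf t}$ and $\lambda=(-1,0,\dots,0,1)$. Then $f_{x_1\cdots x_n}$ is the final value of $y_{d+1}$.
\end{proof}

Fix these data.
Let $\overline\Sigma=\{\bar x\mid x\in\Sigma\}$ be a disjoint copy of $\Sigma$, and put $I=\Sigma\sqcup\overline\Sigma\sqcup\{\#\}$.

\begin{dfn}\label{system}
Let $\Gamma$ be a $\mathbb Z$-graded associative $k$-algebra.
A {\em tape system} in $\Gamma$ consists of elements $s_x,r_x\in\Gamma^1$ and $s_x^*,r_x^*\in\Gamma^{-1}$ for $x\in I$, and $\theta\in\Gamma^0$, subject to the following four conditions.
\begin{enumerate}[(T1)]
\item
For all $x,y\in I$ one has
$$
s_x^*s_y=\delta_{xy}=r_x^*r_y,\qquad s_xr_y=-r_ys_x,\qquad\theta s_x=s_x\theta.
$$
\item
The elements $1-P$ and $1-L$ are invertible, where
$$
P=\sum_{x\in\Sigma}r_{\bar x}s_x^*,\qquad L=\sum_{x\in\Sigma}s_xr_{\bar x}^*.
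$$
\item
The $e\times e$ matrix $1-T$ is invertible, where
\begin{gather*}
J(g)=s_\#^*(1-P)^{-1}r_\#\,g\,r_\#^*(1-L)^{-1}s_\#\qquad(g\in\Gamma^0),\\
\Theta=\theta+J(\theta)-\theta J(1),\qquad
T=\sum_{x\in\Sigma}\mu_x(\Theta)\,r_{\bar x}s_x^*.
\end{gather*}
\item
The element
$\Phi=1+r_\#^*(1-L)^{-1}s_\#s_\#^*\,\lambda(1-T)^{-1}\gamma\,r_\#$
is invertible.
\end{enumerate}
\end{dfn}

One may think of $s_x$ and $r_x$ as pushing the letter $x$ onto a left and a right stack, and of $\#$ as a separator.
Then $P$ and $L$ move letters between the stacks, $\Theta$ applies $\theta$ underneath the letters stored on the right, and $\Phi$ reads a word from the left stack and evaluates the corresponding polynomial at $\theta$.
The relations $s_x^*s_y=\delta_{xy}$ go back to Leavitt \cite{Le}, and their appearance in singularity categories of algebras with radical square zero is known from \cite{Sm,CY}.
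Encoding a computation in a homological invariant or in the kernel of an operator is an idea of Anick \cite{An} and Grabowski \cite{Gr}.
We need no results from these papers.

For a graded vector space $W=\bigoplus_nW^n$, let $\End_\infty(W)$ be the graded algebra spanned by the homogeneous endomorphisms of $W$, modulo those that vanish on $W^n$ for $n\gg0$.

\begin{prop}\label{vanish}
Let $W$ be a graded $k$-vector space with each $W^n$ finite-dimensional.
If $\End_\infty(W)$ contains a tape system, then $W^n=0$ for $n\gg0$.
\end{prop}

\begin{proof}
Represent the elements of the system, and the inverses in (T2)--(T4), by homogeneous endomorphisms of $W$.
Only finitely many identities are involved, so there is an integer $n_0$ such that all of them hold on $W^n$ for $n\ge n_0$.
All vectors below have degree at least $n_0$.
On a vector killed by a power of $P$, $L$ or $T$, the corresponding inverse is given by the geometric series.

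For a word $x_1\cdots x_n$ in $\Sigma$ and a homogeneous vector $y$, put
$$
\sigma(y)=s_{x_1}\cdots s_{x_n}s_\#y,\qquad\xi_i(y)=P^ir_\#\sigma(y)\quad(0\le i\le n).
$$
Induction on $i$ using (T1) gives
\begin{equation}\label{xi}
\xi_i(y)=\pm s_{x_{i+1}}\cdots s_{x_n}s_\#\,r_{\bar x_i}\cdots r_{\bar x_1}r_\#\,y,
\end{equation}
with a sign independent of $y$.
Indeed, if $\xi_{i-1}(y)=s_{x_i}\eta$, then $\xi_i(y)=r_{\bar x_i}\eta$.
This also shows that $L\xi_i=\xi_{i-1}$ and $r_\#^*\xi_i=0$ for $i>0$.
Furthermore $L\xi_0=0=P\xi_n$, and $s_\#^*\xi_i=0$ for $i<n$.
Consequently
\begin{equation}\label{back}
r_\#^*(1-L)^{-1}\xi_n(y)=\sigma(y),\qquad
s_\#^*(1-P)^{-1}r_\#\sigma(y)=s_\#^*\xi_n(y).
\end{equation}

Put $\rho(y)=r_{\bar x_n}\cdots r_{\bar x_1}r_\#y$.
By \eqref{xi} we have $s_\#\rho=\varepsilon\xi_n$ for a sign $\varepsilon$.
If $g$ is $1$ or $\theta$, then $g\sigma(y)=\sigma(gy)$, and \eqref{back} yields
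$$
J(g)\rho(y)=\varepsilon s_\#^*(1-P)^{-1}r_\#\sigma(gy)=\varepsilon s_\#^*\xi_n(gy)=\rho(gy).
$$
Hence $\Theta\rho(y)=\theta\rho(y)+\rho(\theta y)-\theta\rho(y)=\rho(\theta y)$.
This holds for every word and every $y$.
Move the factors $r$ to the left in \eqref{xi}, and apply the last formula to the word $x_1\cdots x_i$ and the vector $s_{x_{i+1}}\cdots s_{x_n}s_\#y$.
Since $\theta$ commutes with each $s_x$, we obtain
$$
\Theta\xi_i(y)=\xi_i(\theta y)\qquad(0\le i\le n).
$$

Let $\mathbf y$ be a column of $e$ vectors of the same degree, and apply $\xi_i$ to it entrywise.
Then $T\xi_{i-1}(\mathbf y)=\xi_i(\mu_{x_i}(\theta)\mathbf y)$ for $1\le i\le n$, and $T\xi_n(\mathbf y)=0$.
Therefore
$$
\lambda(1-T)^{-1}\gamma\,r_\#\sigma(y)=\sum_{i=0}^n\xi_i\bigl(\lambda\mu_{x_i}(\theta)\cdots\mu_{x_1}(\theta)\gamma\,y\bigr).
$$
The operator $s_\#s_\#^*$ fixes the last summand and kills the others.
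By \eqref{back},
\begin{equation}\label{eval}
\Phi\,\sigma(y)=\sigma\bigl(f_{x_1\cdots x_n}(\theta)\,y\bigr).
\end{equation}

Now fix $m\ge n_0$.
The operator $\theta$ on the finite-dimensional space $W^m$ is algebraic over $k$, and hence over the fraction field of $O$.
So it is a root of a nonzero element of $O[v]$.
By Lemma \ref{poly}, we may choose the word so that $f_{x_1\cdots x_n}(\theta)=0$ on $W^m$.
Then \eqref{eval} gives $\Phi\sigma(W^m)=0$.
Both $\Phi$ and $\sigma$ are injective in degrees at least $n_0$, so $W^m=0$.
\end{proof}

Let $R$ be a local $k$-algebra with residue field $k$.
Denote by $\D$ the full subcategory of $\Db(R)$ of complexes with finite length homology, and put $X^\vee=\Hom_k(X,k)$ for $X\in\D$.
For a thick subcategory $\K$ of $\D$, form the Verdier quotient $\D/\K$ \cite[II.2]{Ve} and the graded algebra
$$
\Gamma(\K)=\bigoplus_{j\in\mathbb Z}\Hom_{\D/\K}(k,k[j]),
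$$
whose product is composition.
There is a natural homomorphism $\Ext_R^*(k,k)\to\Gamma(\K)$.

\begin{thm}\label{construct}
If $\Gamma(\K)$ contains a tape system, then there are $X\in\K$, a test $R$-module $M$ and an integer $c$ such that $\Tor_i^R(M,-)\cong\Tor^R_{i+c}(X^\vee,-)$ on all modules, finitely generated or not, for $i>0$.
\end{thm}

\begin{proof}
A morphism of $\D/\K$ is a fraction whose denominator has its cone in $\K$, and an equality of two fractions is witnessed by one more such denominator.
Hence $\Gamma(\K)$ is the direct limit of the algebras $\Gamma(\thick X)$ with $X\in\K$; these form a directed system because $\K$ is closed under finite direct sums.
Counting the inverses as unknowns, a tape system is a solution of finitely many equations in finitely many homogeneous unknowns.
So $\Gamma(\thick X)$ contains a tape system for some $X\in\K$.
Let $M$ be the module attached to $X^\vee$ in Remark \ref{facts}(1).

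Let $N$ be an $R$-module with $\Tor^R_{\gg0}(M,N)=0$.
Since $\Ext_R^n(N,X)\cong\Tor_n^R(X^\vee,N)^\vee$, we have $\Ext_R^{\gg0}(N,Y)=0$ for all $Y\in\thick X$.
Thus a morphism with cone in $\thick X$ induces bijections on $\Ext_R^n(N,-)$ for $n\gg0$.
We obtain a homomorphism of graded algebras
$$
\Gamma(\thick X)\to\End_\infty(\Ext_R^*(N,k)).
$$
It carries a tape system to a tape system.
Proposition \ref{vanish} gives $\Ext_R^{\gg0}(N,k)=0$, that is, $\pd_RN<\infty$.
\end{proof}

\section{Test modules under transcendental extensions}

This section is devoted to Theorem \ref{B}.
Assume that $k\subseteq l$ does not satisfy \eqref{star}.
Then Section 4 applies to $k$, and we can fix an element $t\in l$ transcendental over $k$.
A subscript $l$ indicates the base change $l\otimes_k-$.
Our rings come with a parameter-dependent module, in the spirit of the examples of Jorgensen and \c Sega \cite{JS}.

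For the first assertion of the theorem, put
$$
A=\bigl(k[z,a_x\mid x\in I]/(a_xa_y,\ a_xz\mid x,y\in I)\bigr)_{(z,\,a_x\mid x\in I)}.
$$
Let $B_0$ be the local $k$-algebra whose maximal ideal has square zero and basis $b_x$ $(x\in I)$, $b'$, $b_z$.
Let $B=B_0\ltimes\Hom_k(B_0,k)$ be its trivial extension, an Artinian Gorenstein ring.
For the second assertion, omit the generators $z$ and $b_z$ and take $B=B_0$.
We treat both cases together; in the second, every term involving $z$, $b_z$, or the classes $\zeta,\beta_z$ below is to be ignored.

Set $R=A\otimes_kB$ and $S=B_l$.
Define a surjection $\psi\colon R_l\to S$ to be the identity on $B_l$ and to satisfy
$$
\psi(a_x)=b_x\quad(x\ne\#),\qquad\psi(a_\#)=b_\#+tb',\qquad\psi(z)=b_z.
$$
It restricts to a local homomorphism $R\to S$ that induces $k\subseteq l$.

Let $\alpha_x,\zeta\in\Ext_A^1(k,k)$ be dual to $a_x,z$.
The elements $b_x,b',b_z$ are part of a basis of $\m_B/\m_B^2$. Let $\beta_x,\beta',\beta_z\in\Ext^1_B(k,k)$ be the corresponding members of the dual basis.
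Since $A$ is defined by quadratic monomials, its Ext algebra is the quadratic dual \cite{Fr}:
$$
\Ext_A^*(k,k)=k\langle\zeta,\alpha_x\mid x\in I\rangle/(\zeta^2).
$$
By a {\em word} we now mean a monomial in the $\alpha_x$ and $\zeta$ in which no two $\zeta$'s are adjacent.
The words form a basis of this algebra.
The K\"unneth formula identifies $\Ext_R^*(k,k)$ with the graded tensor product of $\Ext_A^*(k,k)$ and $\Ext_B^*(k,k)$.
In particular, $\alpha_x$ and $\zeta$ anticommute with $\beta_y$, $\beta'$ and $\beta_z$.

\begin{lem}\label{words}
The graded $l$-vector space $W=\Ext_{R_l}^*(S,l)$ has the words as a basis, in such a way that $\Ext_A^*(k,k)$ acts by left multiplication and
$$
\beta_xw=\pm w\alpha_x,\qquad\beta_zw=\pm w\zeta,\qquad\beta'w=t\beta_\#w
$$
for every word $w$.
\end{lem}

\begin{proof}
As $S$ is free of rank one over $B_l$, we have $S\tensor_{R_l}A_l\simeq l$.
By adjunction, $W$ is free of rank one over $\Ext^*_{A_l}(l,l)$, on the class $\epsilon$ of the surjection $S\to l$.
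Identify a word $w$ with $w\epsilon$.

We have $W^1=\Hom_{R_l}(\ker\psi,l)$.
The map $\eta\mapsto\eta\epsilon$ from $\Ext^1_{R_l}(l,l)=\Hom_l(\m_l/\m_l^2,l)$ to $W^1$ is restriction to $\ker\psi$.
This ideal is generated by the elements $a_x-\psi(a_x)$ and $z-b_z$.
The functionals $\alpha_x+\beta_x$, $\zeta+\beta_z$ and $\beta'-t\beta_\#$ vanish on all of them.
Hence $\beta_x\epsilon=-\alpha_x\epsilon$, $\beta_z\epsilon=-\zeta\epsilon$ and $\beta'\epsilon=t\beta_\#\epsilon$.
The formulas follow by anticommutativity.
\end{proof}

Consider the thick subcategory
$$
\K=\{X\in\D\mid\Ext_{R_l}^{\gg0}(S,X_l)=0\}.
$$
A morphism in $\D/\K$ induces $l$-linear maps on $\Ext^n_{R_l}(S,(-)_l)$ for $n\gg0$.
If these maps are bijective for $n\gg0$, then the morphism is invertible, since the numerator of a fraction representing it has its cone in $\K$.
In particular, $\Gamma(\K)$ acts on $W$ in large degrees, and a square matrix over $\Gamma(\K)^0$ is invertible as soon as it acts bijectively in large degrees.

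\begin{prop}\label{exists}
The algebra $\Gamma(\K)$ contains a tape system.
\end{prop}

\begin{proof}
Put $s_x=\alpha_x$ and $r_x=\beta_x$. We verify the four conditions in turn.

(T1): Each word of length at least two begins with exactly one member of $\mathcal U=\{\alpha_x,\zeta\alpha_x\mid x\in I\}$, and a member of $\mathcal U$ may be followed by any word.
So the morphism $\bigoplus_{u\in\mathcal U}k[-|u|]\to k$ with components $u$ is invertible in $\D/\K$.
The components $u^*$ of its inverse satisfy
\begin{equation}\label{leavitt}
u^*u'=\delta_{uu'},\qquad\sum_uuu^*=1.
\end{equation}
Likewise, each such word ends in exactly one of the words $\alpha_x$, $\alpha_x\zeta$.
By Lemma \ref{words}, the family $\mathcal V=\{\beta_x,\beta_z\beta_x\mid x\in I\}$ therefore also admits elements $u^*$ satisfying \eqref{leavitt}.
This defines $s_x^*$ and $r_x^*$.
On $W$, the operator $s_x^*$ deletes an initial letter $\alpha_x$ and kills all other words.
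Up to sign, $r_x^*$ deletes a final letter $\alpha_x$ and kills all other words.

We know that $s_xr_y=-r_ys_x$. From \eqref{leavitt} for $\mathcal V$ we get
$$
r_\#^*s_x=\sum_{u\in\mathcal V}r_\#^*s_xuu^*=\sum_{u\in\mathcal V}(-1)^{|u|}r_\#^*us_xu^*=-s_xr_\#^*.
$$
Hence $\theta=r_\#^*\beta'$ commutes with each $s_x$, and (T1) holds.
By Lemma \ref{words}, $\theta$ acts on $W$ in large degrees as the scalar $t$.

(T2): The operator $P$ sends a word either to zero or, up to sign, to a word with fewer letters $\alpha_x$ with $x\in\Sigma$.
The operator $L$ does the same for $\overline\Sigma$.
Both are thus nilpotent on $W^n$ for each large $n$, so $1-P$ and $1-L$ are invertible.

(T3): Since all our operators are $l$-linear, $J(\theta)$ and $\theta J(1)$ both act on $W$ as $tJ(1)$.
Thus $\Theta$ acts as $t$, and $T$ acts as $\sum_{x\in\Sigma}\mu_x(t)r_{\bar x}s_x^*$.
This is nilpotent in each large degree for the same reason as $P$, so $1-T$ is invertible.

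(T4): Let $w$ be a long word.
Write $w\alpha_\#=\alpha_{x_1}\cdots\alpha_{x_n}w'$ with $x_i\in\Sigma$ and $n$ as large as possible.
Then $w'$ is nonempty and ends in $\alpha_\#$.
For $0\le i\le n$ put
$$
\xi_i=P^ir_\#w=\pm\alpha_{x_{i+1}}\cdots\alpha_{x_n}w'\alpha_{\bar x_1}\cdots\alpha_{\bar x_i}.
$$
We have $P\xi_n=0=L\xi_0$, and $L\xi_i=\xi_{i-1}$ and $r_\#^*\xi_i=0$ for $i>0$.
It follows that $r_\#^*(1-L)^{-1}\xi_n=w$ and
$$
\lambda(1-T)^{-1}\gamma\,r_\#w=\sum_{i=0}^n\bigl(\lambda\mu_{x_i}(t)\cdots\mu_{x_1}(t)\gamma\bigr)\xi_i.
$$
The operator $s_\#s_\#^*$ kills $\xi_i$ for $i<n$. It fixes $\xi_n$ if $w'$ begins with $\alpha_\#$, and kills $\xi_n$ otherwise.
Accordingly,
$$
\Phi w=f_{x_1\cdots x_n}(t)\,w\qquad\text{or}\qquad\Phi w=w.
$$
The polynomial $f_{x_1\cdots x_n}$ is nonzero by Lemma \ref{poly}, and $t$ is transcendental over $k$.
So in large degrees $\Phi$ is diagonal with nonzero diagonal entries, and $\Phi$ is invertible.
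\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{B}}]
By Proposition \ref{exists} and Theorem \ref{construct}, we obtain $X\in\K$ and a test $R$-module $M$.
Since $X_l\simeq\Hom_k(X^\vee,l)$, adjunction gives
$$
\Ext^n_{R_l}(S,X_l)\cong\Hom_l(\Tor_n^R(X^\vee,S),l).
$$
As $X\in\K$, we conclude that $\Tor^R_{\gg0}(M,S)=0$.
On the other hand, $\Tor^R_n(k,S)$ is $l$-dual to $W^n$, which is nonzero for all $n\ge0$.
Hence $\fd_RS=\infty=\pd_{R_l}S$.

(1) Here $S$ is Gorenstein, so $S\cong\Hom_l(S,l)$.
For each $R$-module $Z$ we get $\Ext_R^n(Z,S)\cong\Hom_l(\Tor_n^R(Z,S),l)$.
Taking $Z=M$ and $Z=k$ shows that $\Ext_R^{\gg0}(M,S)=0$ and $\id_RS=\infty$.
The ring $A$ has dimension one, and $a_\#$ lies in its socle.
Since $B$ is Artinian, $R$ has dimension one and depth zero.

(2) Here the maximal ideals of $A$ and $B$ have square zero, so $\m^3=0$.
The $R_l$-module $S$ has infinite projective dimension, while $\Tor^{R_l}_i(M_l,S)\cong\Tor_i^R(M,S)=0$ for $i\gg0$.
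Thus $M_l$ is not a test module over $R_l$.
\end{proof}

\begin{rmk}
The exponent in Theorem \ref{B}(2) cannot be lowered.
Suppose that $\m^2=0\ne\m$, that $M$ is a test module, and that $R\to S$ is flat with regular closed fiber.
Then $M$ is not free, so its first syzygy is a nonzero $k$-vector space.
Hence $S\otimes_RM$ has a syzygy that is a nonzero direct sum of copies of $S/\m S$.
As in the proof of Corollary \ref{ascent}, this is a test $S$-module.
\end{rmk}

\end{document}
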